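\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Dilated tails and irrationality measures for all periodic Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>1$ be an integer and $\theta$ a nonzero periodic sequence of integers.
Luca and Tachiya \cite{LT1} proved that $\xi=\sum_k \theta(k)/(p^k-1)$ is
irrational, by a method of Chowla and Erd\H{o}s. Pad\'e approximation, as in
Van Assche's work \cite{VA} on little $q$-Legendre polynomials, also gives a
measure of irrationality, but only for special $\theta$. We prove that for
every $\theta$ and all large $b$
\[ |\xi-a/b| > \exp\bigl(-(\log b)^{C\log\log\log b}\bigr), \]
with computable constants. A direct use of the method of Chowla and Erd\H{o}s
does not even reach the lower bound $e^{-b}$. Our bound also holds for
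$\sum_n f(n)p^{-n}$ when $f$ is a generalized divisor function or a
multiplicative function of the same kind. The proof combines tails of the
series taken at points whose ratios are quotients of smooth numbers, and it
removes the denominator $b$ with a polynomial that has coefficients $0,\pm1$.
It does not give a finite irrationality exponent.
\end{abstract}

\section{Introduction}

When a Lambert series $\sum_k \theta(k)q^k/(1-q^k)$ is expanded in powers of
$q$, its coefficients are the divisor sums $f(n)=\sum_{k|n}\theta(k)$. We take
$q=1/p$, with $p>1$ an integer, and consider the numbers
\begin{equation} \label{eq:lambert}
 \Lambda_p(\theta)=\sum_{k=1}^\infty \frac{\theta(k)}{p^k-1}
   =\sum_{n=1}^\infty \frac{f(n)}{p^n}
\end{equation}
for periodic sequences of integers $\theta$. The sequences $1$ and $(-1)^k$
give the $q$-harmonic series $h_p(1)$ and the $q$-logarithm $\ln_p(2)$. A real
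Dirichlet character $\chi$ gives a $q$-analog of $L(1,\chi)$.

Two methods are known for these numbers. The first goes back to Chowla
\cite{Ch} and Erd\H{o}s \cite{Er}, and uses congruences to force long blocks
of zeros in the expansion in base $p$. With it Luca and Tachiya \cite{LT1}
showed that $\Lambda_p(\theta)$ is irrational for every periodic
$\theta\neq0$. Other functions $f$ were treated in \cite{LT2} and \cite{DT}.
The method is general but quantitatively very weak. To exclude a denominator
$b$ one needs a block of about $\log b$ zeros, and the modulus of the
congruences that produce it grows faster than any power of $b$. The resulting
lower bound for $|\Lambda_p(\theta)-a/b|$ is smaller than $e^{-b}$.

The second method is Pad\'e approximation, used by Borwein \cite{Bo} and by
Bundschuh and V\"a\"an\"anen \cite{BV}. It gives lower bounds of the form
$b^{-r}$. Van Assche \cite{VA} obtained every $r>2.50828\ldots$ for $h_p(1)$
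and every $r>3.36295\ldots$ for $\ln_p(2)$ from the little $q$-Legendre
polynomials, and Zudilin \cite{Zu} lowered the first number to
$2.46497\ldots$ Related constructions handle sequences of period two
\cite{Ta}, sequences supported on one residue class \cite{CS}, \cite{KY}, and
a few others \cite{BZ}. For a general period the denominators of the known
approximants are too large. If $\theta$ is odd, then (\ref{eq:lambert}) is,
up to a constant term, the value of a modular form of weight one, and
Nesterenko's theory \cite{Ne} applies. For general $\theta$ we know of no
published measure of irrationality.

We show in this paper that, for every nonzero periodic $\theta$ and all
large $b$,
\begin{equation} \label{eq:main}
 \left|\Lambda_p(\theta)-\frac ab\right| >
 \exp\bigl(-(\log b)^{C\log\log\log b}\bigr).
\end{equation}
Thus the number of digits that $a/b$ can share with $\Lambda_p(\theta)$ is
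quasi-polynomial in $\log b$, where the first method gives a bound that is
more than exponential in $\log b$. The starting point is the following lemma,
in which $\|x\|$ is the distance from $x$ to the nearest integer.

\begin{lemma} \label{lem:crit}
Let $b\geq2$ and $u_1,\ldots,u_J$ be positive integers, let $c_1,\ldots,c_J$
be integers, and put
\[ B(y)=\sum_{j=1}^J c_jp^{u_jy}, \qquad
   D=\left\lfloor \frac{J\log b}{\log 2}\right\rfloor . \]
There are $\beta_0,\ldots,\beta_D\in\{-1,0,1\}$, with $\beta_0\neq0$, such that
$W(y)=\sum_{t=0}^D\beta_tB(y+t)$ is divisible by $b$ for all integers
$y\geq D$. For these $y$, all real $x$ and all integers $a$ we have
\begin{equation} \label{eq:crit}
 \|W(y)x\| \leq |W(y)|\,|x-a/b| .
\end{equation}
\end{lemma}
\textbf{Proof:}
There are $2^{D+1}>b^J$ polynomials of degree at most $D$ with coefficients
$0$ and $1$. Two of them have the same values modulo $b$ at all the points
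$p^{u_j}$. Write their difference as $X^{t_0}\beta(X)$, where
$\beta(X)=\sum_t\beta_tX^t$ and $\beta_0\neq0$. For $y\geq D\geq t_0$ each term
of $W(y)=\sum_j c_jp^{u_jy}\beta(p^{u_j})$ is divisible by $b$. Hence
$W(y)a/b$ is an integer, which gives (\ref{eq:crit}).
\ \framebox{}
\bigskip

The usual irrationality criterion asks for integers $B$ with $\|Bx\|<1/b$.
Lemma \ref{lem:crit} needs a whole family $B(y)$, but it can work with
$\|B(y)x\|$ as large as a negative power of $\log b$. We construct such a
family by making the first terms of several tails of the series cancel each
other. The idea of using the multiplicative structure of the coefficients to
get this cancellation comes from the proof of Tao and Ter\"av\"ainen \cite{TT}
that $\sum\omega(n)2^{-n}$ is irrational. Their combination of tails is an
alternating sum over a cube. Ours is indexed by a set of smooth numbers, and it
cancels $M$ terms at positions of size $\exp(O(M\log M))$. It then remains to
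prove that $\|W(y)x\|$ is not too small for a suitable $y$.

The result falls short of two things that one would like to know. It does not
give a finite irrationality exponent for every $\theta$, and for the special
sequences mentioned above it is weaker than the known bounds. It also does not
prove the irrationality of all the $q$-zeta values $\sum_k k^{s-1}/(p^k-1)$.
We point out the obstacle in Section \ref{sec:ext}.

\section{Functions of divisor type}

We write $d(n)$ for the number of divisors of $n$ and $\omega(n)$ for the
number of its distinct prime factors. The letter $\ell$ always denotes a prime.
For a positive integer $k_0$, let $\mathcal Z$ be the set of squarefree
positive integers whose prime factors are all congruent to $1$ modulo $k_0$.

We say that $f:\mathbb N\to\mathbb Z$ is \emph{of divisor type} if there are
positive integers $K\geq2$, $k_0$ and $n_0$, with $n_0\,|\,k_0$, for which the
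following two conditions hold.
\begin{enumerate}
\item[(A)] There are real valued functions $g_1,\ldots,g_K$ and integer valued
functions $f_1,\ldots,f_K$ such that
\begin{equation} \label{eq:rank}
 f(mz)=\sum_{i=1}^K g_i(m)f_i(z) \qquad \textrm{whenever } \gcd(m,z)=1,
\end{equation}
and $|f(n)|$ and all $|f_i(n)|$ are at most $Kd(n)^K$.
\item[(B)] There are numbers $\kappa_\ell\in[2,K]$, one for each prime
$\ell\equiv1\pmod{k_0}$, such that $\kappa(z)=\prod_{\ell|z}\kappa_\ell$
satisfies
\begin{eqnarray}
 |f(mz)| & \leq & Kd(m)^K\kappa(z), \qquad z\in\mathcal Z,\ \gcd(m,z)=1,
   \label{eq:upper}\\
 |f(n_0z)| & \geq & \kappa(z)/K, \qquad\qquad\ \ z\in\mathcal Z,\
   \omega(z)\geq K. \label{eq:lower}
\end{eqnarray}
\end{enumerate}
Both conditions remain true when $K$ is increased. We will see in Section
\ref{sec:periodic} that the coefficients in (\ref{eq:lambert}) are of divisor
type.

Two estimates in arithmetic progressions will be needed. Both use classical
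arguments, and we include the proofs because the uniformity in the modulus
matters. The standard facts on primes and $L$-functions that we quote are in
\cite{MV}. The first estimate is of the kind found in \cite{La}.

\begin{lemma} \label{lem:upper}
For every integer $j\geq1$ there is a constant $C_j$ with the following
property. If $X\geq3$ is an integer and $\alpha,\alpha'\leq X$ are positive
integers, then
\[ \sum_{w=1}^X d(\alpha w+\alpha')^j \leq
   C_j\, d\bigl(\gcd(\alpha,\alpha')\bigr)^j X(\log X)^{C_j}. \]
\end{lemma}
\textbf{Proof:}
Since $d(mn)\leq d(m)d(n)$, we may suppose that $\gcd(\alpha,\alpha')=1$. The
number $n=\alpha w+\alpha'$ is at most $X^3$, so at most five of its prime
factors, counted with multiplicity, exceed $\sqrt X$. Collect the other prime
factors in blocks, closing a block as soon as its product exceeds $\sqrt X$.
There are at most six blocks and each has product at most $X$. Therefore
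$d(n)\leq 2^5d(e)^6$ for some divisor $e\leq X$ of $n$. A given $e\leq X$
divides $\alpha w+\alpha'$ for at most $2X/e$ values of $w$, so that the sum is
at most
\[ 2^{5j+1}X\sum_{e\leq X}\frac{d(e)^{6j}}{e}
   \leq 2^{5j+1}X\prod_{\ell\leq X}\ \sum_{i\geq0}\frac{(i+1)^{6j}}{\ell^i}. \]
By Mertens' theorem the product is at most a constant times
$(\log X)^{2^{6j}}$.
\ \framebox{}
\bigskip

\begin{lemma} \label{lem:lower}
There is an integer $E$, depending only on $k_0$, with the following property.
Let $k\geq2$ be a multiple of $k_0$, and let $1\leq z_0\leq k$ with
$\gcd(z_0,k)=1$ and $z_0\equiv1\pmod{k_0}$. If $X\geq k^E$ is an integer, then
$kw+z_0\in\mathcal Z$ for at least $X(\log X)^{-E}$ integers $w\in[1,X]$.
\end{lemma}
\textbf{Proof:}
In this proof the implied constants depend only on $k_0$. Put
$H=\varphi(k_0)$, and let $\rho(n)=H^{\omega(n)}$ for $n\in\mathcal Z$ and
$\rho(n)=0$ otherwise. Then $\rho(n)\leq d(n)^H$. For a character $\psi$ modulo
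$k$ we write
\[ F(s,\psi)=\sum_{n=1}^\infty\frac{\rho(n)\psi(n)}{n^s}
  =\prod_{\ell\equiv1\,(k_0)}\left(1+\frac{H\psi(\ell)}{\ell^s}\right)
  =U(s,\psi)\prod_{\chi \bmod k_0}L(s,\chi\psi). \]
By orthogonality of the characters $\chi$, the Euler factors of $U$ are
$1+O(\ell^{-2\Re s})$. Hence $U$ is analytic and bounded for $\Re s\geq3/4$,
uniformly in $\psi$. The elementary bound $L(s,\chi\psi)\ll k|s|$ then gives
$F(s,\psi)\ll(k|s|)^H$ for $\Re s\geq3/4$ and $|s-1|\geq1/4$.

The only possible pole in this half plane is at $s=1$, and it requires that
some $\chi\psi$ is principal. There is at least one such $\psi$. For each of
them $\psi(z_0)=1$ and
\[ F(s,\psi)=F_0(s)\prod_{\ell|k,\ \ell\equiv1\,(k_0)}(1+H\ell^{-s})^{-1},
   \qquad F_0(s)=\sum_{n=1}^\infty\frac{\rho(n)}{n^s}. \]
The factorization above, taken for the principal character modulo $k_0$, and
the nonvanishing of $L(1,\chi)$ show that $F_0$ has a simple pole at $s=1$ with
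positive residue. By Mertens' theorem the residue of $F(s,\psi)$ is therefore
$\gg(\log X)^{-H}$. Moving the line of integration to $\Re s=3/4$, we find
\begin{eqnarray*}
 \sum_{n\equiv z_0\,(k)}\rho(n)e^{-n/x} & = &
 \frac1{\varphi(k)}\sum_\psi \frac{\overline{\psi(z_0)}}{2\pi i}
   \int_{\Re s=2}F(s,\psi)\Gamma(s)x^s\,ds \\
 & \geq & \frac{cx}{k(\log X)^H}-O(k^Hx^{3/4})
\end{eqnarray*}
with $c>0$. Take $x=kX/(\log X)^2$ and $E\geq8(H+1)$, so that the error term is
$O(X^{7/8})$. The term $n=z_0$ is $O(k)$, and the terms with $n>kX$ contribute
$O(1)$. If $E$ is large, then so is $X$, and we get
\[ \sum_{w=1}^X\rho(kw+z_0)\gg X(\log X)^{-H-2}. \]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:upper} with $j=2H$, the
number of nonzero terms is $\gg X(\log X)^{-2H-4-C_{2H}}$. Increasing $E$ gives
the result.
\ \framebox{}

\section{Dilated tails}

In this section and the next, $f$ is a fixed function of divisor type and
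\[ \xi=\sum_{n=1}^\infty\frac{f(n)}{p^n}. \]
The integer $M$ is a large parameter. Implied constants depend only on $p$, $f$
and the data in (A) and (B), and $o(\cdot)$ refers to $M\to\infty$, uniformly in
all other parameters. An integer is called \emph{smooth} if it has no prime
factor greater than $M$.

Since $f$ has integer values, the tails of the series satisfy
\begin{equation} \label{eq:tail}
 p^n\xi\equiv\sum_{m=1}^\infty\frac{f(n+m)}{p^m} \pmod 1 .
\end{equation}
We will use (\ref{eq:tail}) at the points $n=Ny/v$, where $v$ runs through a
set which does not grow much under multiplication by $1,2,\ldots,M$. This is a
quantitative form of a multiplicative F\o lner set, and we find it with
Rankin's trick.

\begin{lemma} \label{lem:smooth}
For every large $M$ there are a finite nonempty set $\mathcal V$ of smooth
positive integers and a smooth positive integer $N$ such that
\begin{enumerate}
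\item the set $\mathcal S=\{vm: v\in\mathcal V,\ 1\leq m\leq M\}$ has at most
$6|\mathcal V|$ elements,
\item $\log|\mathcal V|=o(M)$,
\item $(M!)^2v$ divides $N$ for all $v\in\mathcal V$, and $\log N=O(M\log M)$.
\end{enumerate}
\end{lemma}
\textbf{Proof:}
Let $\Psi(x)$ count the smooth positive integers up to $x$, and put
$\sigma=1/\log M$. We have
\begin{equation} \label{eq:rankin}
 \Psi(x)\leq x^{\sigma/2}\Pi, \qquad
 \Pi=\prod_{\ell\leq M}(1-\ell^{-\sigma/2})^{-1}.
\end{equation}
Each factor of $\Pi$ is $O(\log M)$ and there are $O(M/\log M)$ factors, so
$\log\Pi=o(M)$. By (\ref{eq:rankin}) the function $\Psi(x)x^{-\sigma}$ tends to
zero at infinity, and it attains its maximum over $x>0$ at some integer $x_0$.
Comparison with $x=1$ gives $\Psi(x_0)\geq x_0^\sigma$, and then
(\ref{eq:rankin}) gives $\Psi(x_0)\leq\Pi^2$. With $Z=(2M)^{1/\sigma}$,
maximality also gives
\[ \Psi(Mx_0)\leq e\,\Psi(x_0), \qquad \Psi(x_0/Z)\leq\frac{\Psi(x_0)}{2M}. \]

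For each $\ell\leq M$ let $\ell^{e_\ell}$ be the least power of $\ell$ which is
at least $Z$. Let $\mathcal V$ consist of the smooth numbers up to $x_0$ which
are not divisible by any $\ell^{e_\ell}$. Each prime excludes at most
$\Psi(x_0/Z)$ numbers, hence $\Psi(x_0)/2\leq|\mathcal V|\leq\Pi^2$. This proves
the second property, and the first follows from
$|\mathcal S|\leq\Psi(Mx_0)\leq2e|\mathcal V|$. Finally take
$N=(M!)^2\prod_{\ell\leq M}\ell^{e_\ell-1}$. Then
$\log N\leq2M\log M+\pi(M)\log Z=O(M\log M)$.
\ \framebox{}
\bigskip

Let $y$ be a positive integer, $v\in\mathcal V$, $1\leq m\leq M$ and $r=vm$.
Then
\[ \frac{Ny}{v}+m=m\left(\frac{Ny}{r}+1\right), \]
and the two factors are coprime because $m$ divides $N/r$. By (\ref{eq:rank}),
\begin{equation} \label{eq:split}
 f\left(\frac{Ny}{v}+m\right)=\sum_{i=1}^K g_i(m)\,
 f_i\left(\frac{Ny}{r}+1\right).
\end{equation}
The integers $f_i(Ny/r+1)$ depend on $v$ and $m$ only through their product. So
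the first $M$ terms of all $|\mathcal V|$ tails involve at most
$6K|\mathcal V|$ such integers.

Put $\delta=1/(12K)$. Dirichlet's theorem says that for $n'$ real linear forms
in $n$ variables and any $Q>1$ there is a nonzero integer vector, with entries
at most $Q$ in absolute value, at which every form is within $Q^{-n/n'}$ of an
integer. We apply it with $n=|\mathcal V|$, $n'=K|\mathcal S|\leq6Kn$ and
$Q=p^{M/2}$. It gives integers $c_v$, not all zero, and real numbers
$\gamma_{r,i}$ such that
\begin{equation} \label{eq:dirichlet}
 |c_v|\leq p^{M/2}, \qquad |\gamma_{r,i}|\leq p^{-\delta M}, \qquad
 \gamma_{r,i}\equiv\sum_{\substack{v\in\mathcal V,\ m\leq M\\ vm=r}}
 \frac{c_vg_i(m)}{p^m}\pmod 1
\end{equation}
for all $v\in\mathcal V$, $r\in\mathcal S$ and $1\leq i\leq K$. Now define
\begin{equation} \label{eq:B}
 B(y)=\sum_{v\in\mathcal V}c_v\,p^{Ny/v}.
\end{equation}
The $f_i$ have integer values, so (\ref{eq:tail}), (\ref{eq:split}) and
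(\ref{eq:dirichlet}) show that $B(y)\xi\equiv R(y)\pmod1$ for all $y\geq1$,
where
\begin{equation} \label{eq:R}
 R(y)=\sum_{r\in\mathcal S}\sum_{i=1}^K\gamma_{r,i}\,
   f_i\left(\frac{Ny}{r}+1\right)
  +\sum_{v\in\mathcal V}\sum_{m>M}\frac{c_v}{p^m}\,
   f\left(\frac{Ny}{v}+m\right).
\end{equation}
All the coefficients in (\ref{eq:R}) are exponentially small in $M$.

\section{The measure of irrationality}

We have no control over the numbers $\beta_t$ in Lemma \ref{lem:crit}. We must
therefore show that every short combination of shifts of $R$ takes a value
which is small, but not too small. To this end we choose $y$ so that the
argument of one term has many prime factors, and that term dominates all the
others.

\begin{lemma} \label{lem:nonzero}
Let $M$ be large and $0\leq D\leq p^{\delta M/6}$. Let
$\beta_0,\ldots,\beta_D\in\{-1,0,1\}$ with $\beta_0\neq0$, and put
$\Delta(y)=\sum_{t=0}^D\beta_tR(y+t)$. There is a positive integer $y\geq D$
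with $\log y=O(M\log M)$ and
\[ |\Delta(y)|=p^{-\delta M/2+o(M)}. \]
\end{lemma}
\textbf{Proof:}
By (\ref{eq:R}), $\Delta(y)$ is an absolutely convergent sum of terms of two
kinds,
\[ \beta_t\gamma_{r,i}\,f_i\left(\frac{N(y+t)}{r}+1\right)
 \qquad\textrm{and}\qquad
 \frac{\beta_tc_v}{p^m}\,f\left(\frac{N(y+t)}{v}+m\right), \quad m>M. \]
We leave out the terms with $c_v=0$. Give a term of the first kind the label
$\nu=Nt+r$, and a term of the second kind the label $\nu=Nt+vm$. In both cases
the argument of $f_i$ or $f$ divides $Ny+\nu$.

\medskip
\emph{The main terms.}
Let $v_0$ be the largest $v$ with $c_v\neq0$. By the prime number theorem for
the fixed modulus $k_0$ there is a prime $\ell_0\equiv1\pmod{k_0}$ in $(M,2M]$.
Put
\[ u=\frac{N}{v_0n_0}, \qquad \nu_0=v_0n_0\ell_0, \qquad z=uy+\ell_0, \]
so that $Ny+\nu_0=v_0n_0z$. For large $M$ the integer $u$ is a smooth multiple
of $M!$. In particular $k_0$ divides $u$, we have $\ell_0<u$ and $\nu_0<N$, and
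$z$ has no prime factor up to $M$.

Let $\Delta_0$ be the sum of the terms with label $\nu_0$. Such a term has
$t=0$, since $\nu_0<N$. It is of the second kind, since $r$ is smooth. From
$vm=v_0n_0\ell_0$ we get $m=j\ell_0$, where $j=v_0n_0/v$ is a smooth integer,
and $j\geq n_0$ by the choice of $v_0$. Thus
\[ \Delta_0=\beta_0\sum_j \frac{c_{v_0n_0/j}}{p^{j\ell_0}}\,f(jz), \]
where the sum runs over certain integers $j\geq n_0$, including $n_0$, all
coprime to $z$. Write $\epsilon=|c_{v_0}|p^{-n_0\ell_0}$, so that
\begin{equation} \label{eq:eps}
 p^{-2n_0M}\leq\epsilon\leq p^{-M/2}.
\end{equation}
Suppose that $z\in\mathcal Z$ and $\omega(z)\geq K$. By (\ref{eq:upper}) and
(\ref{eq:lower}), the term $j=n_0$ has absolute value
$\asymp\epsilon\kappa(z)$. By (\ref{eq:upper}) and (\ref{eq:dirichlet}), the
other terms contribute at most
\[ K\kappa(z)p^{M/2}\sum_{j>n_0}\frac{d(j)^K}{p^{j\ell_0}}
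   \ll\kappa(z)p^{M/2-(n_0+1)\ell_0}\leq p^{-M/2}\epsilon\kappa(z). \]
For such $z$ we therefore have
\begin{equation} \label{eq:delta0}
 |\Delta_0|\asymp\epsilon\kappa(z).
\end{equation}

\medskip
\emph{A progression for $y$.}
Let $A\geq2$ be a constant that will be fixed below in terms of $p$ and $K$. The
interval $(M^A,2M^A]$ contains $\gg M^2/\log M$ primes congruent to $1$ modulo
$k_0$. Multiply distinct primes of this kind, one at a time, until their product
$G$ satisfies $\epsilon\kappa(G)\geq p^{-\delta M/2}$. Because of
(\ref{eq:eps}) and $2\leq\kappa_\ell\leq K$, this takes $\asymp M$ steps, and
\begin{equation} \label{eq:G}
 p^{-\delta M/2}\leq\epsilon\kappa(G)\leq Kp^{-\delta M/2}.
\end{equation}
Hence $\omega(G)\geq K$, $G>D$ and $\log G=O(M\log M)$.

As $G$ is coprime to $u$, there is an integer $0\leq y_0<G^2$ with
$uy_0+\ell_0\equiv G\pmod{G^2}$. With $E$ as in Lemma \ref{lem:lower}, we take
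\[ y=y_0+G^2w, \qquad 1\leq w\leq X=(NG)^{E+3}. \]
All these $y$ satisfy $y\geq D$ and $\log y=O(M\log M)$. Note also that every
fixed power of $\log X$ is $p^{o(M)}$. We have $z=Gz'$, where
\[ z'=uGw+z_0, \qquad z_0=\frac{uy_0+\ell_0}{G}. \]
Here $1\leq z_0\leq uG$, $z_0\equiv1\pmod G$ and $Gz_0\equiv\ell_0\pmod u$. It
follows that $\gcd(z_0,uG)=1$ and $z_0\equiv1\pmod{k_0}$.

Call $w$ \emph{good} if $z'\in\mathcal Z$. By Lemma \ref{lem:lower} with
$k=uG$, there are at least $Xp^{-o(M)}$ good values. Since $z'$ is coprime to
$G$, a good $w$ has $z\in\mathcal Z$ and $\omega(z)\geq K$. Then
(\ref{eq:delta0}) and (\ref{eq:G}), together with
$1\leq\kappa(z')\leq d(z')^K$, give
\begin{equation} \label{eq:mainterm}
 p^{-\delta M/2}\ll|\Delta_0|\ll p^{-\delta M/2}\,d(z')^K.
\end{equation}

\medskip
\emph{The other terms.}
For terms of the second kind with $m>M^2$ we use $|f(n)|\ll n$. Their absolute
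values add up to at most
\[ e^{O(M\log M)}\sum_{m>M^2}mp^{-m}=O(p^{-M}), \]
for every $w\leq X$. Let $S(w)$ be the sum of the absolute values of all the
remaining terms with label $\nu\neq\nu_0$. Then
\begin{equation} \label{eq:error}
 |\Delta(y)-\Delta_0|\leq S(w)+O(p^{-M}).
\end{equation}
By (\ref{eq:dirichlet}) and Lemma \ref{lem:smooth}, the absolute values of the
coefficients of the terms in $S(w)$ add up to at most
\begin{equation} \label{eq:coeff}
 (D+1)\left(K|\mathcal S|p^{-\delta M}+|\mathcal V|p^{-M/2}\right)
 \leq p^{-5\delta M/6+o(M)}.
\end{equation}

Each of these terms has a label $1\leq\nu\leq N(D+1)$ and an argument
$\alpha w+\alpha'$, where
\[ (\alpha,\alpha')=\left(\frac{NG^2}{r},\,\frac{N(y_0+t)}{r}+1\right)
 \quad\textrm{or}\quad
 \left(\frac{NG^2}{v},\,\frac{N(y_0+t)}{v}+m\right). \]
In both cases $\alpha,\alpha'\leq X$. The part of $\gcd(\alpha,\alpha')$ which
is coprime to $G$ equals $1$ in the first case and divides $m$ in the second, so
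it is at most $M^2$. The other part divides $G^2$. A prime which divides both
$G$ and $\alpha'$ divides $Ny_0+\nu$ and also $Ny_0+\nu_0=v_0n_0Gz_0$. Hence it
divides the nonzero integer $\nu-\nu_0$. The number of such primes is at most
\[ \frac{\log(N(D+1))}{A\log M}\leq\frac{C_0M}{A}, \]
where $C_0$ does not depend on $A$. We now fix $A$ so large that
$3^{KC_0/A}\leq p^{\delta/6}$. Then
\[ d\bigl(\gcd(\alpha,\alpha')\bigr)^K\leq M^{2K}3^{KC_0M/A}
   \leq p^{\delta M/6+o(M)}. \]
Condition (A), Lemma \ref{lem:upper} and (\ref{eq:coeff}) give
$\sum_{w\leq X}S(w)\leq Xp^{-2\delta M/3+o(M)}$. Applying Lemma
\ref{lem:upper} to $z'$ as well, we obtain
\[ \sum_{w=1}^X\left(p^{2\delta M/3}S(w)+d(z')^K\right)\leq Xp^{o(M)}. \]
There are at least $Xp^{-o(M)}$ good values of $w$, so for one of them
\[ S(w)\leq p^{-2\delta M/3+o(M)}, \qquad d(z')^K\leq p^{o(M)}. \]
For this $w$ the result follows from (\ref{eq:mainterm}) and (\ref{eq:error}).
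\ \framebox{}
\bigskip

\begin{theorem} \label{thm:general}
Let $p>1$ be an integer and let $f$ be of divisor type. Then
$\xi=\sum_{n\geq1}f(n)p^{-n}$ is irrational. There are computable constants $C$
and $b_0$ such that
\begin{equation} \label{eq:measure}
 \left|\xi-\frac ab\right|>\exp\bigl(-(\log b)^{C\log\log\log b}\bigr)
\end{equation}
for all integers $a$ and $b\geq b_0$.
\end{theorem}
\textbf{Proof:}
Let $b$ be large and choose
\[ M=\left\lceil\frac{7\log\log b}{\delta\log p}\right\rceil, \]
so that $\log b\leq p^{\delta M/7}$. Apply Lemma \ref{lem:crit} to the integers
$B(y)$ in (\ref{eq:B}), with $J=|\mathcal V|$. Since $|\mathcal V|=p^{o(M)}$, we
have $D\leq p^{\delta M/6}$. The resulting integers $W(y)$ satisfy
$W(y)\xi\equiv\Delta(y)\pmod 1$. For the $y$ given by Lemma \ref{lem:nonzero}
we have $p^{-M}\leq|\Delta(y)|<1/2$, hence $\|W(y)\xi\|\geq p^{-M}$. On the
other hand
\[ |W(y)|\leq(D+1)\,|\mathcal V|\,p^{M/2}p^{N(y+D)}
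   \leq\exp\bigl(e^{O(M\log M)}\bigr). \]
By (\ref{eq:crit}) we conclude that
$|\xi-a/b|\geq\exp(-e^{O(M\log M)})$. This is (\ref{eq:measure}), because
$M\log M=O(\log\log b\cdot\log\log\log b)$. The fraction $a/b$ need not be
reduced, so $\xi$ is irrational. All the estimates are effective, since the
prime number theorem and the nonvanishing of $L(1,\chi)$ were used only for the
fixed modulus $k_0$.
\ \framebox{}

\section{Periodic coefficients} \label{sec:periodic}

We return to the series (\ref{eq:lambert}). Let $\theta$ be a nonzero sequence
of integers with period $k$, and let $f(n)=\sum_{e|n}\theta(e)$. If $m$ and $z$
are coprime, then every divisor of $mz$ is in a unique way the product of a
divisor of $m$ and a divisor of $z$. Sorting the latter by its residue modulo
$k$ gives
\begin{equation} \label{eq:periodic}
 f(mz)=\sum_{i=1}^k g_i(m)f_i(z), \qquad g_i(m)=\sum_{e|m}\theta(ei), \qquad
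 f_i(z)=\sum_{\substack{e|z\\ e\equiv i\,(k)}}1 .
\end{equation}

\begin{theorem} \label{thm:periodic}
Let $p>1$ be an integer and let $\theta$ be a periodic sequence of integers
which is not identically zero. There are computable constants $C$ and $b_0$,
depending on $p$ and $\theta$, such that
\[ \left|\sum_{n=1}^\infty\frac{\theta(n)}{p^n-1}-\frac ab\right|
   >\exp\bigl(-(\log b)^{C\log\log\log b}\bigr) \]
for all integers $a$ and $b\geq b_0$.
\end{theorem}
\textbf{Proof:}
We check that $f$ is of divisor type. Condition (A) follows from
(\ref{eq:periodic}), since $f$ and the $f_i$ are $O(d(n))$. Let $n_0$ be the
least positive integer with $\theta(n_0)\neq0$, so that
$f(n_0)=\theta(n_0)\neq0$, and put $k_0=kn_0$. All divisors of an integer
$z\in\mathcal Z$ are congruent to $1$ modulo $k$. For $m$ coprime to $z$,
formula (\ref{eq:periodic}) therefore becomes $f(mz)=2^{\omega(z)}f(m)$. This
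applies in particular to $m=n_0$, and (B) holds with $\kappa_\ell=2$. Now use
Theorem \ref{thm:general}.
\ \framebox{}
\bigskip

This is the inequality (\ref{eq:main}). It contains the irrationality theorem
of \cite{LT1}, with a proof that does not use any divisibility of $f(n)$ by
powers of $p$.

\section{Extensions} \label{sec:ext}

Theorem \ref{thm:general} also covers Lambert series whose coefficients are not
periodic. Write $*$ for Dirichlet convolution, and let $d_j$ be the convolution
of $j$ copies of the constant function $1$. Thus $d_1=1$, $d_2=d$ and
$d_j(n)\leq d(n)^{j-1}$.

\begin{theorem} \label{thm:ext}
Let $p>1$ be an integer. The number $\xi=\sum_{n\geq1}f(n)p^{-n}$ satisfies
(\ref{eq:measure}), with computable constants, in each of the following cases.
\begin{enumerate}
\item $f=\theta_1*d_1+\cdots+\theta_J*d_J$, where the $\theta_j$ are periodic
sequences of integers, not all identically zero.
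\item $f$ is multiplicative with integer values, $|f(n)|$ is bounded by a fixed
power of $d(n)$, and there is an integer $k_0$ such that $|f(\ell)|\geq2$ for
all primes $\ell\equiv1\pmod{k_0}$.
\end{enumerate}
\end{theorem}
\textbf{Proof:}
In the first case we may suppose that $\theta_J\neq0$. Let $k$ be a common
period. For coprime $m$ and $z$,
\[ f(mz)=\sum_{j=1}^J\sum_{i=1}^k
  \Biggl(\sum_{e|m}\theta_j(ei)\,d_j(m/e)\Biggr)
  \Biggl(\sum_{\substack{e|z\\ e\equiv i\,(k)}}d_j(z/e)\Biggr), \]
which gives (A). Let $n_0$ be the least positive integer with
$\theta_J(n_0)\neq0$, and put $k_0=kn_0$. For $z\in\mathcal Z$ the formula
reduces to
\[ f(mz)=\sum_{j=1}^J(j+1)^{\omega(z)}\,(\theta_j*d_j)(m). \]
Since $(\theta_J*d_J)(n_0)=\theta_J(n_0)\neq0$, the term $j=J$ dominates when
$m=n_0$ and $\omega(z)$ is large. Hence (B) holds with $\kappa_\ell=J+1$.

In the second case (A) holds with the single product $f(m)f(z)$, and (B) holds
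with $n_0=1$ and $\kappa_\ell=|f(\ell)|$.
\ \framebox{}
\bigskip

The first case includes every nontrivial integer combination of the numbers
$\sum_n d_j(n)p^{-n}$, $j\geq2$, whose linear independence was proved in
\cite{LT2}. The second includes $\sum_n d(n)^jp^{-n}$ for every $j\geq1$, and
the sum of $1/(p^k-1)$ over all squarefree $k$, for which
$f(n)=2^{\omega(n)}$.

Finally we indicate where the method stops. The factor $\log\log\log b$ in
(\ref{eq:measure}) comes from the factor $\log M$ in the bound
$\log N=O(M\log M)$. The same factor keeps the $q$-zeta values
$\sum_k k^{s-1}/(p^k-1)$, $s\geq2$, out of reach. Their coefficients
$f(n)=\sum_{k|n}k^{s-1}$ are multiplicative, so that (\ref{eq:R}) still holds.
But the values of $f$ which occur there are at least $(M!)^{s-1}$, and the gain
$p^{-\delta M}$ cannot absorb this for any fixed $p$. Krattenthaler, Rivoal and
Zudilin \cite{KRZ} proved that infinitely many of the values with odd $s$ are
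irrational. The present argument does not decide whether all of them are.

\end{document}
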